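\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Real}{\mathop{\mathrm{Re}}}
\renewcommand{\div}{\mathop{\mathrm{div}}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Vanishing Prandtl number limit for convection\\ between rigid plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
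\maketitle

\begin{abstract}
We consider three-dimensional Rayleigh-B\'enard convection between no-slip
plates, in a fluid of small Prandtl number $P$. An expansion due to Schl\"uter,
Lortz, and Busse predicts that, just above the critical Rayleigh number $\Ra_c$,
steady rolls carry a convective heat flux of order $P^2(\Ra-\Ra_c)$. At larger
Rayleigh numbers, computations reveal a regime of inertial convection in which
the flux hardly depends on $P$. We prove that inertial convection cannot occur
on an interval $\Ra_c<\Ra\le\Ra_c+\delta$, where $\delta>0$ depends neither on
$P$ nor on the horizontal periods. On that interval every weak solution, of any
size and time dependence, has a Nusselt number satisfying
$\Nu-1\le KP^2(\Ra-\Ra_c)$, and this is sharp up to the value of $K$. The proof
also provides an absorbing ball for Spiegel's zero Prandtl number equations. It
rests on a Lipschitz correction to the energy, built from the wall shear, which
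turns the inertial term into a source of damping.
\end{abstract}

\section{Introduction and main result}\label{sec1}

We study a fluid heated from below in the layer $\Omega=\T\times(0,1)$, where
$\T=(\R/L_1\Z)\times(\R/L_2\Z)$ and the periods $L_1,L_2>0$ are arbitrary. The
horizontal variable is $x=(x_1,x_2)$ and the vertical one is $z$. If the units
are the depth of the layer and the viscous time, the Boussinesq equations read
\begin{align}
  \partial_t u+u\cdot\nabla u+\nabla p \,&=\, \Delta u+R\,\theta\,e_3\,,
  \qquad \div u\,=\,0\,, \label{B1}\\
  P\bigl(\partial_t\theta+u\cdot\nabla\theta\bigr) \,&=\, \Delta\theta+R\,u_3\,,
  \label{B2}
\end{align}
with $u=0$ and $\theta=0$ on the plates $z=0$ and $z=1$. Here $P$ is the Prandtl
number, $\Ra=R^2$ is the Rayleigh number, and the temperature equals
$1-z+(P/R)\theta$. We allow the value $P=0$, for which \eqref{B1}, \eqref{B2} is
the model proposed by Spiegel \cite{Sp}. If $\av{\cdot}$ denotes the spatial
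average, the Nusselt number of a solution is
\begin{equation}\label{Nudef}
  \Nu \,=\, 1+\frac{P^2}{R}\,\limsup_{t\to\infty}\frac1t\int_0^t
  \av{u_3\theta}\dd s\,.
\end{equation}
It is the ratio of the total heat flux to the flux due to conduction alone. All
solutions decay when $\Ra$ is below the threshold $\Ra_c\approx1707.76$ of
linear instability \cite{Ch,Jo}, and then $\Nu=1$.

Liquid metals and stellar interiors have small Prandtl numbers. In 1962,
Kraichnan \cite{Kr} and Spiegel \cite{Sp} argued that convection is an
inefficient carrier of heat in such fluids. Three years later Schl\"uter, Lortz,
and Busse \cite{SLB} computed the flux of steady rolls of small amplitude
between rigid plates:
\begin{equation}\label{SLB}
  \Nu-1 \,\approx\, \frac{\Ra-\Ra_c}{\Ra}\,
  \Bigl(0.69942-\frac{0.00472}{P}+\frac{0.00832}{P^2}\Bigr)^{-1}\,.
\end{equation}
The right-hand side is of order $P^2$ as $P\to0$, because the growth of the
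rolls is arrested by inertia before they can modify the temperature profile.

This mechanism can fail. If the velocity is close to a stationary solution of
Euler's equations, the inertial term is nearly a gradient and no longer limits
the amplitude. The fluid then spins like a flywheel, with $u$ of order $1/P$.
This {\em inertial convection} was found by Jones, Moore, and Weiss \cite{JMW}
and analyzed by Proctor \cite{Pr} in cylindrical geometries. For the layer,
Clever and Busse \cite{CB} computed steady rolls whose heat flux is nearly
independent of $P$ above a second critical Rayleigh number, of the order of
$5\cdot10^3$. A transition between the two regimes was observed in mercury
\cite{CFP}, and the limiting equations were simulated by Thual \cite{Th}.

The question we address is whether the first regime really exists: is there an
interval of supercritical Rayleigh numbers on which $\Nu\to1$ as $P\to0$, for
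{\em all} solutions? Neither \eqref{SLB} nor computations of particular branches
exclude large, unsteady, or three-dimensional flywheels arbitrarily close to
onset. The answer is affirmative. Weak solutions are understood in the sense of
Leray and Hopf, see Section~\ref{ssec21}.

\begin{thm}\label{main1}
There exist constants $\delta>0$ and $K>1$ with the following property. For all
periods $L_1,L_2>0$, all $P\in[0,1]$, and all $\Ra\in(\Ra_c,\Ra_c+\delta]$, every
weak solution of \eqref{B1}, \eqref{B2} satisfies
\begin{equation}\label{upper}
  \Nu-1 \,\le\, KP^2\,(\Ra-\Ra_c)\,, \qquad
  \limsup_{t\to\infty}\,\av{|u(t)|^2} \,\le\, K\,(\Ra-\Ra_c)\,.
\end{equation}
Moreover, there is a wavenumber $k_c>0$ such that, if $L_1$ is a multiple of
$2\pi/k_c$, the system has for all such $P$ and $\Ra$ a steady solution with
\begin{equation}\label{lower}
  \Nu-1 \,\ge\, K^{-1}P^2\,(\Ra-\Ra_c)\,, \qquad
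  \av{|u|^2} \,\ge\, K^{-1}(\Ra-\Ra_c)\,.
\end{equation}
\end{thm}

In our units $\av{|u|^2}^{1/2}$ is the Reynolds number of the flow, which is
thus bounded independently of $P$. A more precise statement, valid at all times,
is given in Theorem~\ref{main2}.

To our knowledge, \eqref{upper} is the first upper bound on the supercritical
convective flux that vanishes with $P$. The bounds of Howard \cite{Ho}, Busse
\cite{Bu}, and Doering and Constantin \cite{DC} use integral balances from which
inertia drops out. They do not depend on $P$, and near onset they give
$\Nu-1\le C(\Ra-\Ra_c)$. The bounds of Wang \cite{Wa} and of Choffrut, Nobili,
and Otto \cite{CNO} do depend on $P$, but they treat inertia as a perturbation
and improve when $P$ is large. Bifurcation theory \cite{Yu,Ra,MW} describes the
solutions near onset when $P$ and the periods are fixed. It applies to all
solutions once they are known to be small, but the estimates just quoted only
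give $\av{|u|^2}\le C(\Ra-\Ra_c)/P^2$ on average. That route is therefore limited
to $\Ra-\Ra_c\ll P^2$, an interval which disappears as $P\to0$.

The no-slip condition is essential. Between stress-free plates, the stream
function $e^{\gamma t}\sin(kx_1)\sin(\pi z)$ with
$\gamma=\Ra\,k^2(k^2+\pi^2)^{-2}-k^2-\pi^2$ gives an exact solution for $P=0$,
because its inertial term is a gradient. For a suitable $k$, this well-known
solution grows exponentially as soon as $\Ra$ exceeds the corresponding
threshold $27\pi^4/4$. With either boundary condition, the energy balance alone
gives no time-independent bound when $P=0$ and $\Ra$ is supercritical.

\subsection{Main ideas of the proof of Theorem~\ref{main1}}

Close to onset, the energy balance forces any solution to stay close, in a
relative sense, to a superposition of marginal modes. It gives no information on
the amplitude. To bound the amplitude, we show that such a superposition is far
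from being a solution of Euler's equations.

The obstruction is located at the plates. For a smooth inviscid flow that
vanishes at $z=0$, the horizontal vorticity at the wall is constant in time. Its
normal derivative changes at a rate which is a quadratic expression in the wall
shear, and is therefore constant in time too. Unless that expression vanishes,
the normal derivative grows linearly. Taylor expansions of this kind are
classical in boundary layer theory \cite{Go}. For superpositions of marginal
modes, we prove that the average of the modulus of this rate controls the entire
dissipation. We then convert this fact into a functional that increases under
the action of the inertial term.

The idea of correcting the energy by a functional which is not conserved by
advection underlies the background method \cite{DC}. In a non-quadratic form, it
was developed by Goulart and Chernyshenko \cite{GC} and by Fuentes, Goluskin,
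and Chernyshenko \cite{FGC} to prove global stability, see also Darrow, Carlson,
and Goluskin \cite{DCG}. Their functionals are polynomials in the energy and in
finitely many mode amplitudes, so the construction depends on the periods. Ours
is the average of a Lipschitz function of local quantities. This has two
consequences. Errors only have to be estimated in $L^1$, where quadratic terms
are controlled by the energy, so that weak solutions and spatial intermittency
cause no difficulty. Also, the number of nearly marginal modes, which is
unbounded as the periods increase, plays no role.

\subsection{Comments on the second critical Rayleigh number}

Let $\Nu^*(\Ra,P)$ be the supremum of $\Nu$ over all periods and all weak
solutions. A natural definition of the second critical Rayleigh number is
\[
  \Ra_2 \,=\, \sup\Bigl\{r>0\,;\ \lim_{P\to0}\Nu^*(\Ra,P)=1
  \ \hbox{ for all } \Ra<r\Bigr\}\,.
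\]
Theorem~\ref{main1} shows that $\Ra_2>\Ra_c$, and determines the order of
magnitude of $\Nu^*-1$ near onset. It does not locate $\Ra_2$. Our constant
$\delta$ is not explicit, and is presumably much smaller than $\Ra_2-\Ra_c$. Nor
do we prove that $\Ra_2$ is finite, as the computations in \cite{CB} suggest.

\section{Preliminaries and sketch of the proof}\label{sec2}

For a function on $\Omega$ or on $\T$, we write $\av{f}$ for its average,
$\|f\|_q=\av{|f|^q}^{1/q}$, and $\|f\|=\|f\|_2$. The letters $c,C$ denote positive
constants that are independent of $P$, of $R$, of the periods, and of the
solution.

\subsection{Weak solutions}\label{ssec21}

Let $\cH$ be the space of pairs $U=(u,\theta)\in H^1_0(\Omega)^4$ with
$\div u=0$. The energy and the dissipation are
\[
  E \,=\, \|u\|^2+P\|\theta\|^2\,, \qquad
  D \,=\, D(U) \,=\, \|\nabla u\|^2+\|\nabla\theta\|^2\,.
\]
We equip $\cH$ with the scalar product $D(U,U')$ associated with $D$.

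A {\em weak solution} is a map $U\in L^2_{\rm loc}([0,\infty),\cH)$ such that $u$
and $P\theta$ are weakly continuous in $L^2(\Omega)$, equations \eqref{B1},
\eqref{B2} hold in the sense of distributions for some pressure $p$, and
\begin{equation}\label{EI}
  \frac12\,\frac{{\rm d}E}{{\rm d}t}+D \,\le\, 2R\,\av{u_3\theta}\,.
\end{equation}
This inequality, and those we deduce from it, are meant in integrated form on
$[s,t]$, for $s=0$ and almost every $s>0$, and for all $t\ge s$. Galerkin's
method provides a weak solution for any divergence-free initial data of finite
energy that are tangent to the plates. When $P=0$ one has
$\theta=R(-\Delta)^{-1}u_3$, and only the initial velocity is prescribed. Our
upper bounds use \eqref{B2} only through \eqref{EI}.

\subsection{The marginal quadratic form}\label{ssec22}

The threshold $\Ra_c=R_c^2$ has a variational characterization \cite{Jo}, which
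we take as its definition: $R_c$ is the largest number such that
\begin{equation}\label{Qdef}
  Q \,=\, Q(U) \,:=\, D(U)-2R_c\av{u_3\theta} \,\ge\, 0
\end{equation}
for all periods and all $U\in\cH$. Changing $\theta$ into $-\theta$ shows that
$Q\le 2D$. We set $R=R_c(1+\epsilon)$. If $\epsilon\ge0$, inequality \eqref{EI}
gives
\begin{equation}\label{EI2}
  \frac12\,\frac{{\rm d}E}{{\rm d}t} \,\le\, -(1+\epsilon)Q+\epsilon D
  \,\le\, -Q+\epsilon D\,.
\end{equation}

Let $\cG=(-\Delta)^{-1}$ with Dirichlet conditions, and let $\cS\theta$ be the
no-slip solution of the Stokes system with force $\theta e_3$. The operator
\[
  T(u,\theta) \,=\, R_c\,\bigl(\cS\theta,\,\cG u_3\bigr)
\]
is compact and self-adjoint in $\cH$, and $Q(U)=D(U-TU,U)$. Since $0\le Q\le2D$,
we have $-1\le T\le 1$. Hence $(1-T)^2\le2(1-T)$, which implies
\begin{equation}\label{Tbounds}
  D(U-TU) \,\le\, 2Q(U)\,, \qquad D(U-T^2U) \,\le\, 8Q(U)\,.
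\end{equation}

\subsection{The inertial functional}\label{ssec23}

The following result, proved in Section~\ref{sec3}, is the core of the paper.

\begin{prop}\label{Vprop}
There exist constants $c_0,C_0>0$ with the following property. For all periods
and all $h>0$, there is a functional $V$ on $L^2(\Omega)^3$ such that
$|V(u)|\le C_0\|u\|$ and such that, for any weak solution, the map
$t\mapsto V(u(t))$ is locally absolutely continuous and satisfies
\begin{equation}\label{Vineq}
  \frac{{\rm d}V}{{\rm d}t} \,\ge\, c_0D-C_0\bigl(Q+Q^{1/2}+\epsilon^2+h^2\bigr)
\end{equation}
almost everywhere.
\end{prop}

The functional $V$ grows at most linearly with $u$, but its derivative contains
the quadratic term $c_0D$, which comes from inertia. Subtracting from $E/2$ a
multiple of $V$ of size $\epsilon$, we can thus absorb the term $\epsilon D$ in
\eqref{EI2}. The error involving $Q^{1/2}$ then leaves a source of size
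$\epsilon^2$. This leads to the following version of our upper bounds.

\begin{thm}\label{main2}
There exist $\epsilon_0>0$ and $C>0$ such that, for all periods, all
$P\in[0,1]$, and all $\epsilon\in(0,\epsilon_0]$, every weak solution satisfies,
for all $t>0$,
\begin{align}
  E(t) \,&\le\, 3E(0)\,e^{-\pi^2\epsilon t}+C\epsilon\,, \label{pointwise}\\
  \int_0^t\Bigl(\frac Q2+\epsilon D\Bigr)\dd s \,&\le\, E(0)+C\epsilon^2(1+t)\,.
  \label{integrated}
\end{align}
\end{thm}

\section{Construction of the inertial functional}\label{sec3}

We identify a horizontal vector $(f_1,f_2)$ with the complex number $f_1+if_2$,
and we denote $\partial_h=\partial_1+i\partial_2$.

\subsection{Smooth approximation of nearly marginal fields}\label{ssec31}

The forms $D$, $Q$ and the operator $T$ are diagonalized by the Fourier
decomposition in $x$. We call $D_k,Q_k,T_k$ the corresponding objects acting on
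the profile of a mode $U(z)e^{ik\cdot x}$. By \eqref{Qdef} we have $Q_k\ge0$ for
all $k\in\R^2$, and \eqref{Tbounds} holds mode by mode.

For any mode, $2|\int_0^1u_3\bar\theta\dd z|\le|k|^{-2}D_k$ if $k\ne0$. Using the
relation $u_3'=-ik\cdot(u_1,u_2)$ and Poincar\'e's inequality, we also have
$2|\int_0^1u_3\bar\theta\dd z|\le\pi^{-3}|k|D_k$. Therefore
\begin{equation}\label{outband}
  Q_k \,\ge\, \frac12D_k \quad\hbox{if } k\notin\cA:=\{\kappa_1\le|k|\le\kappa_2\}\,,
  \qquad \kappa_1=\frac{\pi^3}{2R_c}\,,\quad \kappa_2=(2R_c)^{1/2}\,.
\end{equation}

If $\kappa=|k|>0$, the Stokes solution for a temperature profile $\Theta$ is
\begin{equation}\label{Stokes}
  \cS\bigl(\Theta e^{ik\cdot x}\bigr) \,=\, \Bigl(\frac{ik}{\kappa^2}\,W',\,W\Bigr)
  e^{ik\cdot x}\,, \qquad W \,=\, \kappa^2\,\cB_\kappa\Theta\,,
\end{equation}
where $\cB_\kappa$ is the inverse of $(\partial_z^2-\kappa^2)^2$ on $(0,1)$ with
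the conditions $W=W'=0$ at both ends. In particular $T_k^2$ is bounded from
$H^1(0,1)$ to $H^5(0,1)$, and depends continuously on $k\in\cA$. The equation
$T_kU=U$ is equivalent to the system
\begin{equation}\label{marginal}
\begin{split}
  &(\partial_z^2-\kappa^2)^2W \,=\, R_c\kappa^2\Theta\,, \qquad
  (\kappa^2-\partial_z^2)\Theta \,=\, R_cW\,,\\
  &W=W'=\Theta=0 \quad\hbox{at } z=0,1\,,
\end{split}
\end{equation}
for the vertical velocity $W$ and the temperature $\Theta$. We say that $\kappa$
is {\em critical} if \eqref{marginal} has a nontrivial solution. The only
property of these solutions that we need is proved in Appendix~\ref{secA}.

\begin{lem}\label{walllem}
Any nontrivial solution of \eqref{marginal} satisfies $W''(0)\neq0$. In
particular, the space of solutions has dimension at most one.
\end{lem}

We shall also use the following compactness property. Suppose that $k_j\in\cA$,
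$D_{k_j}(U_j)=1$, and $Q_{k_j}(U_j)\to0$. By \eqref{Tbounds},
$U_j-T_{k_j}^2U_j\to0$ in $H^1$, whereas $T_{k_j}^2U_j$ is bounded in $H^5$. Along
a subsequence we thus have
\begin{equation}\label{compact}
  k_j\to k\,, \qquad U_j\to U \ \hbox{ in } H^1\,, \qquad
  T_{k_j}^2U_j\to U \ \hbox{ in } C^2\,,
\end{equation}
where $D_k(U)=1$ and $T_kU=U$. Together with \eqref{outband} and the maximality
of $R_c$, this shows that the critical wavenumbers form a nonempty compact subset
of $[\kappa_1,\kappa_2]$. We denote the largest one by $k_c$.

\begin{lem}\label{approxlem}
For any $U=(u,\theta)\in\cH$, there is a divergence-free field $v$, vanishing on
the plates and with horizontal spectrum in $\cA$, such that
\begin{equation}\label{vbounds}
  \|u-v\| \,\le\, CQ^{1/2}\,, \qquad
  \max_{|\alpha|\le4}\,\sup_{0\le z\le1}\|\partial^\alpha v(\cdot,z)\|
  \,\le\, CD^{1/2}\,.
\end{equation}
The wall shear $\sigma=\partial_z(v_1+iv_2)|_{z=0}$ is a gradient on $\T$, and
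\begin{equation}\label{observe}
  D \,\le\, C\bigl(\|\sigma\|^2+Q\bigr)\,.
\end{equation}
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto the modes $k\in\cA$, and let $v$ be the velocity
component of $\Pi T^2U$. By \eqref{outband} and \eqref{Tbounds},
\[
  D(U-\Pi T^2U) \,=\, D\bigl((1-\Pi)U\bigr)+D\bigl((1-T^2)\Pi U\bigr) \,\le\, 8Q\,,
\]
which gives the first bound in \eqref{vbounds}. The second one follows from the
uniform $H^5$ estimate for $T_k^2$, the embedding $H^5(0,1)\subset C^4([0,1])$,
and Parseval's identity.

Let $W_k$ be the vertical profile of the mode $k$ of $v$. According to
\eqref{Stokes}, the Fourier coefficients of the wall shear, viewed as a vector
field, are $ik|k|^{-2}W_k''(0)$. Hence it is a gradient. We claim that
\[
  D_k \,\le\, C\bigl(|W_k''(0)|^2+Q_k\bigr)
\]
for all $k\in\cA$ and all profiles. Otherwise we could find a sequence as in
\eqref{compact} whose limit is a nontrivial solution of \eqref{marginal} with
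$W''(0)=0$, in contradiction with Lemma~\ref{walllem}. Summing over $k$, and
using \eqref{outband} for the other modes, we obtain \eqref{observe}.
\end{proof}

\subsection{The inertial term at the lower plate}\label{ssec32}

Given a vector field $F$ on $\Omega$, we define
\[
  \xi[F] \,=\, \partial_z(F_1+iF_2)-\partial_hF_3\,.
\]
Up to a rotation, this is the horizontal part of the curl of $F$. In particular
$\xi[F]=0$ if $F$ is a gradient. For the field $v$ of Lemma~\ref{approxlem}, we
have $\xi[v]=\sigma$ at $z=0$.

\begin{lem}\label{Taylorlem}
At $z=0$, the inertial term $N=v\cdot\nabla v$ satisfies
\begin{equation}\label{Taylor}
  \xi[N] \,=\, 0\,, \qquad \partial_z\xi[N] \,=\, \bar\sigma\,\partial_h\sigma\,.
\end{equation}
\end{lem}

\begin{proof}
Since $v$ is divergence-free and vanishes at $z=0$, we have
$v_1+iv_2=z\sigma+O(z^2)$ and $v_3=-\frac12z^2\div\sigma+O(z^3)$. It follows that
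\[
  N_1+iN_2 \,=\, \frac{z^2}{2}\Bigl(2(\sigma\cdot\nabla)\sigma-\sigma\div\sigma\Bigr)
  +O(z^3)\,, \qquad N_3 \,=\, O(z^3)\,.
\]
Now $2\sigma\cdot\nabla=\bar\sigma\partial_h+\sigma(\partial_1-i\partial_2)$, and
$(\partial_1-i\partial_2)\sigma=\div\sigma$ because $\sigma$ is a gradient. The
expression in parentheses is therefore equal to $\bar\sigma\partial_h\sigma$.
\end{proof}

The next lemma shows that this product cannot be small on average, however large
the periods may be.

\begin{lem}\label{productlem}
If $\sigma:\T\to\C$ has its spectrum in $\cA$, then
$\|\bar\sigma\,\partial_h\sigma\|_1\ge c\|\sigma\|^2$.
\end{lem}

\begin{proof}
We may assume that $\sigma\not\equiv0$. Let $S=\partial_h\sigma$ and
$M=(|\sigma|^2+|S|^2)^{1/2}$. Since $\sigma$ is a trigonometric polynomial, $M>0$
almost everywhere. We set
\[
  X \,=\, \frac{|\sigma||S|}{M}\,, \qquad Z \,=\, \frac{S|S|^2}{M^2}\,,
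  \qquad\hbox{so that}\quad |S|^2 \,=\, X^2+S\bar Z\,.
\]
The quantity $Z$ is a Lipschitz function of $(\sigma,S)$, and
$|\nabla Z|\le C|S|^2M^{-2}(|\nabla\sigma|+|\nabla S|)$. Integrating by parts and
using $|S|\le M$, we find
\[
  \av{S\bar Z} \,=\, -\av{\sigma\,\partial_h\bar Z} \,\le\,
  C\,\bigl\langle X(|\nabla\sigma|+|\nabla S|)\bigr\rangle \,\le\, C\|X\|\,\|\sigma\|\,,
\]
where the last step uses the condition $|k|\le\kappa_2$. As $X\le|\sigma|$, we also
have $\|X\|^2\le\|X\|\|\sigma\|$. The condition $|k|\ge\kappa_1$ now gives
\[
  \kappa_1^2\|\sigma\|^2 \,\le\, \|S\|^2 \,\le\, C\|X\|\,\|\sigma\|\,.
\]
Hence $\|X\|\ge c\|\sigma\|$, and we conclude because $X^2\le|\sigma||S|$.
\end{proof}

Combining Lemma~\ref{productlem} with \eqref{observe}, we obtain a constant
$c_1>0$ such that
\begin{equation}\label{coercive}
  \|\bar\sigma\,\partial_h\sigma\|_1 \,\ge\, c_1D-CQ\,.
\end{equation}

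\subsection{Mollified wall quantities}\label{ssec33}

Weak solutions are not smooth enough for the traces in \eqref{Taylor} to make
sense, so we replace traces by averages over a thin layer. Let
$\eta\in(0,\frac12)$ be a parameter to be chosen later, and let
$\chi\in C_c^\infty(0,\eta)$ be nonnegative with unit integral. Constants that
depend on $\eta$ are denoted $C_\eta$, and all other constants are independent of
$\eta$.

We fix a real, even Schwartz function on $\R^2$ whose Fourier transform equals
$1$ for $|k|\le2\kappa_2$, and we call $\cK$ the horizontal convolution with it.
The operators $\partial^\alpha\cK$ are bounded on $L^q(\T)$, uniformly in the
periods. To a vector-valued distribution $F$ on $\Omega$ we associate the function
$Y[F]=(a,a_1,b):\T\to\C^3$ defined by
\begin{equation}\label{Ydef}
  a \,=\, \cK\int_0^1\chi\,\xi[F]\dd z\,, \qquad a_1 \,=\, \partial_ha\,, \qquad
  b \,=\, \cK\int_0^1\chi\,\partial_z\xi[F]\dd z\,.
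\end{equation}
The map $Y$ is real linear and vanishes on gradients. Moving all derivatives onto
$\chi$ and $\cK$, we see that
\begin{equation}\label{Yrough}
  \|Y[\partial^\alpha F]\|_q \,\le\, C_\eta\|F\|_q\,, \qquad |\alpha|\le2\,,\quad q=1,2\,.
\end{equation}
If $F$ is smooth enough and has its spectrum in the disk $|k|\le2\kappa_2$, then
$\cK F=F$, and the mean value inequality in $z$ gives
\begin{equation}\label{Ysmooth}
  \Bigl\|Y[F]-\bigl(\xi[F],\partial_h\xi[F],\partial_z\xi[F]\bigr)\big|_{z=0}\Bigr\|_q
  \,\le\, C\eta\,\max_{|\alpha|\le3}\,\sup_z\|\partial^\alpha F(\cdot,z)\|_q\,.
\end{equation}

From now on $U=(u,\theta)$ is a weak solution, $(a,a_1,b)=Y[u(t)]$, and
\[
  n \,=\, \bar a\,a_1\,.
\]
For each $x\in\T$, the real and imaginary parts of $Y[u(t)](x)$ are pairings of
$u(t)$ with smooth divergence-free fields supported away from the plates. They
are thus absolutely continuous in time, and \eqref{B1} gives
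\begin{equation}\label{Yevol}
  \partial_tY[u] \,=\, -Y[\div(u\otimes u)]+Y[\Delta u+R\theta e_3]\,.
\end{equation}

\begin{lem}\label{Ylem}
There is a constant $C_1$, independent of $\eta$, such that for almost every $t$
\begin{align}
  \|Y[u]\|^2 \,&\le\, C_1D+C_\eta Q\,, \label{Ysize}\\
  \|n\|_1 \,&\ge\, (c_1-C\eta)D-C_\eta(QD)^{1/2}\,, \label{nlower}\\
  \bigl\|\partial_tY[u]+(0,0,n)\bigr\|_1 \,&\le\, C\eta D+
  C_\eta\Bigl((QD)^{1/2}+Q^{1/2}+|\epsilon|D^{1/2}\Bigr)\,. \label{Yerror}
\end{align}
\end{lem}

\begin{proof}
Let $v,\sigma$ be associated with $U(t)$ as in Lemma~\ref{approxlem}. We often use
that $Q\le(2QD)^{1/2}$. Applying \eqref{Yrough} to $u-v$ and \eqref{Ysmooth} to
$v$, with $q=2$, we deduce from \eqref{vbounds} the bound \eqref{Ysize} and the
estimate
\[
  \|a-\sigma\|+\|a_1-\partial_h\sigma\| \,\le\, C\eta D^{1/2}+C_\eta Q^{1/2}\,.
\]
The Cauchy-Schwarz inequality then gives
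\begin{equation}\label{napprox}
  \|n-\bar\sigma\,\partial_h\sigma\|_1 \,\le\, C\eta D+C_\eta(QD)^{1/2}\,,
\end{equation}
and \eqref{nlower} follows from \eqref{coercive}.

We next estimate the first term in the right-hand side of \eqref{Yevol}. The field
$N=\div(v\otimes v)$ has its spectrum in $|k|\le2\kappa_2$. By \eqref{vbounds} and
Leibniz's rule, $\|\partial^\alpha N(\cdot,z)\|_1\le CD$ for $|\alpha|\le3$. Using
\eqref{Ysmooth} with $q=1$ and Lemma~\ref{Taylorlem}, we find
\[
  \bigl\|Y[N]-(0,0,\bar\sigma\,\partial_h\sigma)\bigr\|_1 \,\le\, C\eta D\,.
\]
Moreover $\|u\otimes u-v\otimes v\|_1\le C\|u-v\|(\|u\|+\|v\|)\le C(QD)^{1/2}$. In
view of \eqref{Yrough} and \eqref{napprox}, we conclude that
\begin{equation}\label{nonlin}
  \bigl\|Y[\div(u\otimes u)]-(0,0,n)\bigr\|_1 \,\le\, C\eta D+C_\eta(QD)^{1/2}\,.
\end{equation}

For the last term in \eqref{Yevol}, the definition of $\cS$ shows that, up to a
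gradient,
\[
  \Delta u+R\theta e_3 \,=\, \Delta(u-R_c\cS\theta)+\epsilon R_c\theta e_3\,.
\]
By \eqref{Tbounds} we have $\|u-R_c\cS\theta\|\le CQ^{1/2}$, so that \eqref{Yrough}
implies
\begin{equation}\label{lin}
  \bigl\|Y[\Delta u+R\theta e_3]\bigr\|_1 \,\le\, C_\eta\bigl(Q^{1/2}+|\epsilon|D^{1/2}\bigr)\,.
\end{equation}
Estimates \eqref{nonlin} and \eqref{lin} give \eqref{Yerror}.
\end{proof}

\subsection{Definition and time evolution of the functional}\label{ssec34}

According to \eqref{Yerror}, the quantities $a,a_1$ are nearly frozen, whereas $b$
drifts in the direction of $-n$. We look for a function with bounded gradient
that increases along this drift, whatever the position of $b$. Given $h>0$, we
define on $\C^3\simeq\R^6$
\begin{equation}\label{Gdef}
  G(a,a_1,b) \,=\, -\Real\Bigl(\frac nm\,\frac{\bar b}{\rho}\Bigr)\,,
\end{equation}
where
\[
  n \,=\, \bar aa_1\,, \qquad m^2 \,=\, h^2+|a|^2+|a_1|^2\,, \qquad
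  \rho^2 \,=\, m^2+|b|^2\,.
\]

\begin{lem}\label{Glem}
The function $G$ is smooth, and satisfies $|G|\le|a|$ and $|\nabla G|\le C$
uniformly in $h$. For any $\mu>0$, its derivative $g$ in the direction
$(0,0,-n)$ satisfies
\begin{equation}\label{glower}
  g \,\ge\, \mu^{3/2}\bigl(|n|-\mu\rho^2\bigr)\,.
\end{equation}
\end{lem}

\begin{proof}
The factor $n/m$ is bounded by $|a|\le\rho$ and has a bounded gradient. The factor
$\bar b/\rho$ is bounded by $1$, and its gradient by $C/\rho$. This proves the
first assertions. A direct calculation gives
\[
  g \,=\, \frac1m\Bigl(\frac{|n|^2}{\rho}-\frac{(\Real n\bar b)^2}{\rho^3}\Bigr)
  \,\ge\, \frac{|n|^2m}{\rho^3} \,\ge\, \frac{|n|^{5/2}}{\rho^3}\,,
\]
because $m^2\ge|n|$. Thus $g\ge\mu^{3/2}|n|$ if $|n|\ge\mu\rho^2$. In the opposite
case the right-hand side of \eqref{glower} is negative, while $g\ge0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{Vprop}]
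We set
\[
  V(u) \,=\, \bigl\langle G(Y[u])\bigr\rangle\,.
\]
Then $|V(u)|\le C_\eta\|u\|$ by Lemma~\ref{Glem} and \eqref{Yrough}. Along a weak
solution, the chain rule and Fubini's theorem show that $V$ is locally absolutely
continuous, and that
\[
  \frac{{\rm d}V}{{\rm d}t} \,\ge\, \av{g}-C\bigl\|\partial_tY[u]+(0,0,n)\bigr\|_1\,.
\]
We apply \eqref{glower} with $\mu=c_1/(2C_1)$, a choice that does not depend on
$\eta$. Since $\av{\rho^2}=h^2+\|Y[u]\|^2$, Lemma~\ref{Ylem} gives
\[
  \frac{{\rm d}V}{{\rm d}t} \,\ge\, (4c_0-C\eta)D
  -C_\eta\Bigl((QD)^{1/2}+Q^{1/2}+|\epsilon|D^{1/2}\Bigr)-Ch^2\,,
  \qquad c_0=\frac{c_1\mu^{3/2}}{8}\,.
\]
We now fix $\eta$ so small that $C\eta\le c_0$. By Young's inequality,
\[
  C_\eta(QD)^{1/2} \,\le\, c_0D+CQ\,, \qquad
  C_\eta|\epsilon|D^{1/2} \,\le\, c_0D+C\epsilon^2\,,
\]
and \eqref{Vineq} follows.
\end{proof}

\section{Energy estimates and conclusion of the proof}\label{sec4}

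\subsection{Time evolution of the modified energy}\label{ssec41}

\begin{proof}[\bf Proof of Theorem~\ref{main2}]
We take $h=\epsilon$ in Proposition~\ref{Vprop}, and we define
\[
  \cE \,=\, \frac12E-\lambda V\,, \qquad \lambda \,=\, \frac{2\epsilon}{c_0}\,.
\]
We choose $\epsilon_0\le1$ so that $\lambda C_0\le1/4$ when
$\epsilon\le\epsilon_0$. Since $\lambda|V|\le\frac14E+\lambda^2C_0^2$, we have
\begin{equation}\label{equiv}
  \frac14E-C\epsilon^2 \,\le\, \cE \,\le\, \frac34E+C\epsilon^2\,.
\end{equation}
Combining \eqref{EI2} with \eqref{Vineq}, and using
$\lambda C_0Q^{1/2}\le\frac14Q+\lambda^2C_0^2$, we obtain
\begin{equation}\label{Lyap}
  \frac{{\rm d}\cE}{{\rm d}t} \,\le\, -Q-\epsilon D+
  \lambda C_0\bigl(Q+Q^{1/2}+2\epsilon^2\bigr)
  \,\le\, -\frac12Q-\epsilon D+C\epsilon^2\,.
\end{equation}
Integrating over $[0,t]$ and using \eqref{equiv}, we arrive at \eqref{integrated}.

As $P\le1$, Poincar\'e's inequality gives $D\ge\pi^2E\ge\pi^2(\cE-C\epsilon^2)$. Thus
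\eqref{Lyap} implies
\[
  \frac{{\rm d}\cE}{{\rm d}t}+\pi^2\epsilon\,\cE \,\le\, C\epsilon^2\,.
\]
This inequality holds in the sense of distributions on $(0,\infty)$, and its
integrated form shows that $\limsup_{t\to0}\cE(t)\le\cE(0)$. Therefore
$\cE(t)\le\cE(0)e^{-\pi^2\epsilon t}+C\epsilon$ for almost every $t>0$. The bound
extends to all $t$, because $E$ is lower semicontinuous and $V$ is continuous in
time. In view of \eqref{equiv}, this proves \eqref{pointwise}.
\end{proof}

\subsection{Steady rolls}\label{ssec42}

The existence of rolls near onset is classical \cite{Yu,Ra}. We recall the argument
in order to check that it is uniform in $P$. Proposition~\ref{Vprop} replaces the
computation of the coefficient in \eqref{SLB}.

\begin{prop}\label{rollprop}
Let $L_1=2\pi/k_c$. There exists $\epsilon_1>0$ such that, for all $P\in[0,1]$ and
all $\epsilon\in(0,\epsilon_1]$, system \eqref{B1}, \eqref{B2} has a steady solution,
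independent of $x_2$, with $\|u\|^2\ge c\epsilon$.
\end{prop}

\begin{proof}
We work in the subspace $\cH_s\subset\cH$ of all fields that are independent of
$x_2$ and such that $u_2=0$, $u_1$ is odd in $x_1$, and $u_3,\theta$ are even in
$x_1$. The steady equations take the form
\begin{equation}\label{steady}
  U \,=\, (1+\epsilon)TU+B_P(U)\,,
\end{equation}
where $B_P$ is the bounded quadratic map on $\cH_s$ defined by
\[
  D(B_P(U),U') \,=\, -\av{(u\cdot\nabla u)\cdot u'}-P\av{(u\cdot\nabla\theta)\theta'}\,.
\]
It is an affine function of $P$. Since $k_c$ is the largest critical wavenumber,
Lemma~\ref{walllem} shows that the kernel of $1-T$ in $\cH_s$ is spanned by a single
field $\Phi$, of wavenumber $k_c$. We normalize it by $D(\Phi)=1$.

Following \cite{CR}, we set $U=s(\Phi+\Psi)$ with $D(\Psi,\Phi)=0$, and we divide
\eqref{steady} by $s$:
\[
  (1-T)\Psi-\epsilon\,T(\Phi+\Psi)-sB_P(\Phi+\Psi) \,=\, 0\,.
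\]
At $s=0$, the differential with respect to $(\Psi,\epsilon)$ at the origin is
$(\Psi,\epsilon)\mapsto(1-T)\Psi-\epsilon\Phi$. This map is invertible and does not
depend on $P$. The implicit function theorem gives $s_0>0$ and a locally unique
solution $\Psi=\Psi(s,P)$, $\epsilon=e(s,P)$, which is smooth on
$[-s_0,s_0]\times[0,1]$ and vanishes for $s=0$. The translation by $\pi/k_c$
preserves $\cH_s$ and changes $\Phi$ into $-\Phi$, so that $e$ is even in $s$.
Decreasing $s_0$ if needed, we thus have, uniformly in $P$,
\begin{equation}\label{branch}
  |e(s,P)| \,\le\, Cs^2\,, \qquad D \,\ge\, s^2\,, \qquad \|u\|^2 \,\ge\, cs^2\,.
\end{equation}

A steady solution satisfies \eqref{EI} with equality, which means that
$(1+\epsilon)Q=\epsilon D$. For $s\neq0$ it follows that $\epsilon\ge0$ and
$Q\le\epsilon D$. As $V$ is constant in time, letting $h\to0$ in \eqref{Vineq} gives
\[
  c_0D \,\le\, C_0\bigl(\epsilon D+(\epsilon D)^{1/2}+\epsilon^2\bigr)\,.
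\]
If $s_0$ is small enough, we deduce that $D\le C\epsilon$, hence $e(s,P)\ge cs^2$. By
the intermediate value theorem, any $\epsilon\in(0,cs_0^2]$ is equal to $e(s,P)$ for
some $s\in(0,s_0]$. The corresponding solution satisfies $\|u\|^2\ge c\epsilon$ by
\eqref{branch}.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}\label{ssec43}

We choose $\delta$ so that $\Ra\le\Ra_c+\delta$ implies
$\epsilon\le\min(\epsilon_0,\epsilon_1)$. In that range,
$\Ra-\Ra_c=\Ra_c\,\epsilon(2+\epsilon)$ is comparable to $\epsilon$.

By \eqref{Qdef} we have $2R_c\av{u_3\theta}\le D$. Using \eqref{Nudef} and
\eqref{integrated}, we find
\[
  \Nu-1 \,\le\, \frac{P^2}{2RR_c}\,\limsup_{t\to\infty}\frac1t\int_0^tD\dd s
  \,\le\, CP^2\epsilon\,.
\]
The second estimate in \eqref{upper} follows from \eqref{pointwise}.

Finally, the steady solution of Proposition~\ref{rollprop} is also a solution when
$L_1$ is any multiple of $2\pi/k_c$. It satisfies
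$2R\av{u_3\theta}=D\ge\pi^2\|u\|^2\ge c\epsilon$, and this gives \eqref{lower}.
\hfill$\Box$

\appendix
\section{Appendix to Section~\ref{sec3}}\label{secA}

We prove here Lemma~\ref{walllem}. The positivity of the operator $\cB_\kappa$ and
the simplicity of the first eigenvalue are classical \cite{Yu,Ra}. We give a direct
argument that also provides the information we need at the wall.

\begin{lem}\label{poslem}
Let $f\in C([0,1])$ be nonnegative and not identically zero, and let
$W=\cB_\kappa f$ with $\kappa>0$. Then $W>0$ on $(0,1)$ and $W''(0)>0$.
\end{lem}

\begin{proof}
The function $y=W''-\kappa^2W$ satisfies $y''-\kappa^2y=f$, so that $y\not\equiv0$.
The boundary conditions on $W$ imply that $y$ is orthogonal to $e^{\kappa z}$ and
$e^{-\kappa z}$, hence to $\sinh\kappa(z-z_0)$ for every $z_0$. Consequently $y$
changes sign at least twice.

By the maximum principle, if $y\le0$ at two points, then $y\le0$ between them. The
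set $\{y\le0\}$ is therefore an interval $[z_1,z_2]$, and the two changes of sign
force $0<z_1<z_2<1$. In particular $W''(0)=y(0)>0$. The formula
\[
  W(z) \,=\, \frac1\kappa\int_0^z\sinh\bigl(\kappa(z-s)\bigr)\,y(s)\dd s
\]
shows that $W>0$ on $(0,z_1]$, and similarly $W>0$ on $[z_2,1)$. On $[z_1,z_2]$ we have
$W''-\kappa^2W\le0$ with positive boundary values, so that $W>0$ there too.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{walllem}]
Considering real and imaginary parts, it is enough to treat a nontrivial real solution
$(W,\Theta)$. Then $\Theta\not\equiv0$ and $W=R_c\kappa^2\cB_\kappa\Theta$.

Let $\vartheta\in H^1_0(0,1)$ be real. Evaluating $Q_k$ on the mode with temperature
$\vartheta e^{ik\cdot x}$ and velocity $R_c\cS(\vartheta e^{ik\cdot x})$, we obtain
\[
  q(\vartheta) \,:=\, \int_0^1\bigl(\vartheta'^2+\kappa^2\vartheta^2\bigr)\dd z
  -R_c^2\kappa^2\int_0^1\vartheta\,\cB_\kappa\vartheta\dd z \,\ge\, 0\,.
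\]
The second equation in \eqref{marginal} gives $q(\Theta)=0$. If $\Theta_+$, $\Theta_-$
denote the positive and negative parts of $\Theta$, we thus have
\[
  0 \,\le\, q(|\Theta|) \,=\, -4R_c^2\kappa^2\int_0^1\Theta_+\,\cB_\kappa\Theta_-\dd z\,.
\]
By Lemma~\ref{poslem}, either $\Theta_+$ or $\Theta_-$ vanishes identically. So $\Theta$
has a constant sign, and the same lemma shows that $W''(0)\neq0$. The linear form
$(W,\Theta)\mapsto W''(0)$ is therefore injective on the space of solutions.
\end{proof}

\end{document}
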